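\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ck}{{\cal K}}
\newcommand{\cx}{{\cal X}}
\newcommand{\cm}{{\cal M}}
\newcommand{\ch}{{\cal H}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bbeta}{\boldsymbol{\eta}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bZero}{\boldsymbol{0}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{A short proof of the asymptotic optimality of a greedy randomized algorithm in a service system with packing constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
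We consider an infinite-server system in which customers of several types share servers, subject to packing constraints. Stolyar and Zhong proved that their placement algorithm GRAND($aZ$) minimizes the steady-state number of occupied servers in the limit, as the arrival rates go to infinity and then $a\to0$. Their proof is an analysis of fluid sample paths.

We give a short proof that uses only the stationary distribution. It rests on the fact that the number of servers in a given configuration crosses each level upwards as often as downwards. The same argument extends the theorem to phase-type service times.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Virtual machines arrive at a data center, are placed on physical hosts that can hold several of them, and eventually leave. The operator would like to occupy few hosts. Stolyar and Zhong \cite{SZ} modeled this as an infinite-server system with packing constraints, and proposed the algorithm GRAND($aZ$). It offers $\lceil aZ\rceil$ empty servers to new arrivals, where $Z$ is the number of customers present. Each arrival chooses uniformly among these and the occupied servers that have room for it. Their main result has two parts. As the arrival rates grow, the scaled stationary state converges to a point $\bx^{*,a}$. As $a\downarrow0$, this point approaches the set of optimal packings.

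Most of the work in \cite{SZ} goes into the first part. There one constructs fluid sample paths, derives their differential equations, and shows that they stay off the boundary of the orthant. One then proves that an entropy-like function decreases along them at a uniform rate, and transfers the conclusion to the stationary distributions.

In this paper we prove both parts without following any trajectory. In steady state, the number of servers in configuration $\bk$ goes from $n$ to $n+1$ as often as it goes from $n+1$ to $n$. Hence, in any limit $\bx$ of the scaled stationary states, the flows into and out of $\bk$ have the same mean when weighted by an arbitrary function of $x_{\bk}$. The outflow is at most a constant times $x_{\bk}$, so even the singular weight $\log x_{\bk}$ is allowed. We take this weight and sum over $\bk$. The result is that a sum of non-negative terms has mean zero, and these terms vanish only at $\bx^{*,a}$.

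\subsection{Brief review of previous work}

The model, the algorithm, the entropy-like function, the product form of $\bx^{*,a}$, and Theorems~\ref{th-limit} and \ref{th-small-a} below are all due to \cite{SZ}. The later papers that we know of either adapt the analysis of \cite{SZ} or quote its results. They treat heterogeneous servers \cite{St-het}, a sublinear number of offered empty servers \cite{SZ-sub}, and ranked servers \cite{St-rank}.

The closest work in method is that of Antunes, Fricker, Robert and Tibi \cite{AFRT} on a mean-field loss network; see also \cite{Tibi}. Their Proposition 4 writes the dissipation of entropy as a sum over single edges, and our formula \eqref{eq-dissipation} is the same classical computation. Their Proposition 5 passes to the limit in the stationary equations, as we do. It then uses the limiting differential equation, both to exclude the boundary and to apply the Lyapunov function. Stationary equations are tested against a smoothed entropy, for a routing model, in \cite{Kal}.

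Level crossing is a standard tool in queueing theory \cite{BP,Kelly}. What we add is its use in Lemma~\ref{lem-crossing}, where it excludes the boundary and justifies the logarithmic weight at once, with no dynamics and no smoothing. Our proof of Theorem~\ref{th-small-a} is a shortened form of the one in \cite{SZ}. None of the results of the papers above is used in our proofs.

\subsection{Layout of the rest of the paper}

Section~\ref{sec-model} contains the model and the two main theorems, which are proved in Sections~\ref{sec-small-a} and \ref{sec-crossing}. Section~\ref{sec-ph}, which is not needed for them, treats phase-type service times. Section~\ref{sec-discussion} has concluding comments.

\subsection{Basic notation and conventions}

Vectors are in bold, $\be_i$ is the $i$-th unit vector, and $\bk\cdot\bnu=\sum_i k_i\nu_i$. We write $\Rightarrow$ for convergence in distribution, and $\bx\to U$ when the distance from $\bx$ to the set $U$ tends to zero. For a random variable $\xi$ and an event $A$, $\E[\xi;A]$ is the mean of $\xi$ times the indicator of $A$. By convention $0\log0=0$.

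\section{Model and main results}
\label{sec-model}

There are infinitely many servers, and customer types $i=1,\dots,I$. Type $i$ arrives as a Poisson process of rate $\lambda_i r$, where $\lambda_i>0$ and $r\ge1$ is the scale of the system. Its service times are exponential with mean $1/\mu_i$. Arrival processes and service times are all independent. We put $\rho_i=\lambda_i/\mu_i$ and normalize $r$ so that $\sum_i\rho_i=1$.

A server holding $k_i$ customers of each type $i$ has {\em configuration} $\bk=(k_1,\dots,k_I)$. The allowed configurations form a finite set $\bar\ck\subset\mathbb{Z}_+^I$. This set contains every $\be_i$, and with each $\bk$ it contains all $\bk'\in\mathbb{Z}_+^I$ with $\bk'\le\bk$. Let $\ck=\bar\ck\setminus\{\bZero\}$. A customer enters a server on arrival and stays there until its service ends. The state is $\bX=\{X_{\bk},\ \bk\in\ck\}$, where $X_{\bk}$ counts the servers in configuration $\bk$. There are $Y_i=\sum_{\bk}k_iX_{\bk}$ customers of type $i$, and $Z=\sum_iY_i$ in all.

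\begin{definition}[GRAND($aZ$) algorithm \cite{SZ}]
Let $a>0$. At every moment, $X_{\bZero}=\lceil aZ\rceil$ empty servers are offered to arrivals. A type-$i$ arrival joins one of the
$$
X_{(i)}=\sum_{\bk\in\bar\ck:\ \bk+\be_i\in\ck}X_{\bk}
$$
offered or occupied servers that have room for it, chosen uniformly. If $X_{(i)}=0$, which happens only when $Z=0$, it takes an empty server.
\end{definition}

The $Y_i$ evolve as independent $M/M/\infty$ queues. So the Markov chain $\bX$ has a unique stationary distribution, under which $Y_i$ is Poisson with mean $\rho_i r$. A superscript $r$ will denote stationary variables at scale $r$, and lower case will denote division by $r$. For example, $\bx^r=\bX^r/r$. Since $y_i^r\to\rho_i$ in $L^2$, the family $\{\bx^r\}$ is tight, and each of its limits in distribution as $r\to\infty$ takes values in the polytope
$$
\cx=\Big\{\bx\in\R_+^{|\ck|}:\ \sum_{\bk\in\ck}k_ix_{\bk}=\rho_i\ \text{ for all } i\Big\}.
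$$
For $\bx\in\cx$ we set $x_{\bZero}=a$ and $x_{(i)}=\sum_{\bk\in\bar\ck:\,\bk+\be_i\in\ck}x_{\bk}$. Then
\begin{equation}\label{eq-bounds}
\sum_{\bk\in\ck}x_{\bk}\le1,\qquad a\le x_{(i)}\le1+a .
\end{equation}

The optimal packings form the set $\cx^*$ of minimizers of $\sum_{\bk\in\ck}x_{\bk}$ on $\cx$. As in \cite{SZ}, the set $\ch^*$ of optimal dual solutions consists of the $\bbeta\in\R^I$ that satisfy, for some $\bx\in\cx$,
\begin{equation}\label{eq-kkt}
\eta_i\ge0,\qquad \bk\cdot\bbeta\le1,\qquad x_{\bk}(1-\bk\cdot\bbeta)=0\qquad\text{for all } i \text{ and all }\bk\in\ck .
\end{equation}
Any $\bx\in\cx$ that satisfies \eqref{eq-kkt} lies in $\cx^*$. Indeed, for all $\bx'\in\cx$,
$$
\sum_{\bk\in\ck} x'_{\bk}\ \ge\ \sum_{\bk\in\ck} x'_{\bk}\,\bk\cdot\bbeta=\sum_i\rho_i\eta_i=\sum_{\bk\in\ck} x_{\bk}\,\bk\cdot\bbeta=\sum_{\bk\in\ck} x_{\bk}.
$$

Let $c_{\bk}=\prod_ik_i!$, and let $\bx^{*,a}$ be the unique minimizer on $\cx$ of the strictly convex function
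$$
F(\bx)=\sum_{\bk\in\ck}x_{\bk}\log\frac{c_{\bk}x_{\bk}}{ea}.
$$
(In \cite{SZ} this function is divided by $b=-\log a$. That leaves the minimizer unchanged for $a<1$. Omitting the factor lets us cover every $a>0$.) We say that $\bx\in\cx$ has {\em product form} if, for some $\theta_1,\dots,\theta_I>0$,
\begin{equation}\label{eq-product}
x_{\bk}=\frac{a}{c_{\bk}}\prod_i\theta_i^{k_i},\qquad\bk\in\bar\ck .
\end{equation}
{\em A point of product form must equal $\bx^{*,a}$.} At such a point $\partial F/\partial x_{\bk}=\sum_ik_i\log\theta_i$. Thus $\nabla F(\bx)\cdot(\bx'-\bx)=0$ for all $\bx'\in\cx$, and $\bx$ is a minimizer by convexity.

The {\bf main results}, Theorems 3 and 4 of \cite{SZ}, are the following.

\begin{thm}\label{th-limit}
For every $a>0$, the point $\bx^{*,a}$ has product form, and $\bx^r\Rightarrow\bx^{*,a}$ as $r\to\infty$.
\end{thm}

For $a<1$, write the parameters $\theta_i=x^{*,a}_{\be_i}/a$ of this product form as $\theta_i=\exp(b\,\nu_i^{*,a})$. The $\nu^{*,a}_i$ are the Lagrange multipliers of \cite{SZ}.

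\begin{thm}\label{th-small-a}
As $a\downarrow0$, we have $\bx^{*,a}\to\cx^*$ and $\bnu^{*,a}\to\ch^*$.
\end{thm}

\section{Proof of Theorem~\ref{th-small-a}}
\label{sec-small-a}

We begin with the deterministic statement. It needs only the product form of $\bx^{*,a}$, which Section~\ref{sec-crossing} establishes independently of this section.

Let $a<1$, $\bx=\bx^{*,a}$ and $\bnu=\bnu^{*,a}$. By \eqref{eq-product}, $k_ix_{\bk}=\theta_ix_{\bk-\be_i}$ whenever $k_i\ge1$. Summing over $\bk$ gives $\rho_i=\theta_ix_{(i)}\le2\theta_i$. Also by \eqref{eq-product}, $\log(c_{\bk}x_{\bk})=b(\bk\cdot\bnu-1)$. Since $x_{\bk}\le1$, we obtain for all $i$ and all $\bk\in\ck$
$$
\nu_i\ge\frac{\log(\rho_i/2)}{b},\qquad
\bk\cdot\bnu\le1+\frac{\log c_{\bk}}{b},\qquad
x_{\bk}(1-\bk\cdot\bnu)=-\frac{x_{\bk}\log(c_{\bk}x_{\bk})}{b}.
$$
As $a\downarrow0$, the three numerators stay bounded and $b\to\infty$. The pair $(\bx,\bnu)$ stays bounded, by the first relation and the second with $\bk=\be_i$. Each of its limit points satisfies \eqref{eq-kkt}, and therefore lies in $\cx^*\times\ch^*$. \hfill$\Box$

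\section{Level crossings under GRAND($aZ$). Proof of Theorem~\ref{th-limit}}
\label{sec-crossing}

Fix $a>0$ and a sequence $r\to\infty$ along which $\bx^r\Rightarrow\bx$, a random point of $\cx$. It suffices to show that $\bx$ has product form almost surely.

Let $\cm$ be the set of {\em edges} $(\bk,i)$ with $\bk\in\ck$ and $k_i\ge1$. In state $\bX^r$, let $rv^r_{\bk i}$ be the rate at which arrivals move a server from $\bk-\be_i$ to $\bk$. Let $rw^r_{\bk i}$ be the rate at which departures move a server from $\bk$ to $\bk-\be_i$. Define
\begin{equation}\label{eq-rates}
v_{\bk i}=\lambda_i\,\frac{x_{\bk-\be_i}}{x_{(i)}},\qquad w_{\bk i}=\mu_ik_ix_{\bk}.
\end{equation}
The same formulas, with superscripts $r$, give $v^r_{\bk i}$ and $w^r_{\bk i}$ when $Z^r>0$. We have $\pr\{Z^r=0\}\to0$, $x^r_{\bZero}\to a$ in probability, and $x_{(i)}\ge a$. So $(\bx^r,v^r,w^r)\Rightarrow(\bx,v,w)$ by the continuous mapping theorem. Since $\bx\in\cx$,
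\begin{equation}\label{eq-totals}
\sum_{\bk:\,(\bk,i)\in\cm}v_{\bk i}=\lambda_i=\sum_{\bk:\,(\bk,i)\in\cm}w_{\bk i}\qquad\text{for each } i.
\end{equation}
The total flows into and out of a configuration $\bk\in\ck$ are
$$
u_{\bk}=\sum_{i:\,k_i\ge1}v_{\bk i}+\sum_{i:\,\bk+\be_i\in\ck}w_{\bk+\be_i,i},\qquad
d_{\bk}=\sum_{i:\,k_i\ge1}w_{\bk i}+\sum_{i:\,\bk+\be_i\in\ck}v_{\bk+\be_i,i}.
$$
Define $u^r_{\bk}$ and $d^r_{\bk}$ in the same way from $v^r$ and $w^r$. Finally, put $h_{\bk}=\log(c_{\bk}x_{\bk}/a)$, so that $h_{\bZero}=0$.

\begin{lem}\label{lem-crossing}
For each $\bk\in\ck$, $x_{\bk}>0$ almost surely, and $(u_{\bk}-d_{\bk})h_{\bk}$ is integrable with mean zero.
\end{lem}

{\em Proof.} The coordinate $X^r_{\bk}$ moves up by one at rate $ru^r_{\bk}$ and down by one at rate $rd^r_{\bk}$, and has no other jumps. The total jump rate of the chain, divided by $r$, is $\sum_i(\lambda_i+\mu_iy^r_i)$. This is bounded in $L^2$, uniformly in $r$, and dominates $u^r_{\bk}$ and $d^r_{\bk}$. Adding the balance equations of all states with $X_{\bk}\le n$ gives
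$$
\E[u^r_{\bk};\,X^r_{\bk}=n]=\E[d^r_{\bk};\,X^r_{\bk}=n+1],\qquad n\ge0 .
$$
Multiply by $g(n/r)$, where $g$ is bounded and continuous on $\R$, and sum over $n$. Since $d^r_{\bk}=0$ when $X^r_{\bk}=0$, this yields $\E[u^r_{\bk}\,g(x^r_{\bk})]=\E[d^r_{\bk}\,g(x^r_{\bk}-1/r)]$. By uniform integrability, $\E[u_{\bk}\,g(x_{\bk})]=\E[d_{\bk}\,g(x_{\bk})]$ in the limit. In other words, the two expressions
\begin{equation}\label{eq-measure}
\gamma(B)=\E[u_{\bk};\,x_{\bk}\in B]=\E[d_{\bk};\,x_{\bk}\in B]
\end{equation}
define the same finite Borel measure $\gamma$ on $[0,1]$.

By \eqref{eq-bounds} and \eqref{eq-rates}, $d_{\bk}\le Cx_{\bk}$ for a constant $C$. The second expression for $\gamma$ therefore shows that
$$
\gamma(\{0\})=0,\qquad \int|\log t|\,\gamma(dt)\le C\sup_{0<t\le1}t|\log t|<\infty .
$$
By the first expression, $\gamma(\{0\})=0$ means that $u_{\bk}>0$ implies $x_{\bk}>0$, almost surely. If $k_i\ge1$ and $x_{\bk-\be_i}>0$, then $u_{\bk}\ge v_{\bk i}>0$. Induction on $\sum_ik_i$, starting from $x_{\bZero}=a$, shows that all $x_{\bk}>0$. Lastly, $\E[u_{\bk}h_{\bk}]$ and $\E[d_{\bk}h_{\bk}]$ both equal the absolutely convergent integral $\int\log(c_{\bk}t/a)\,\gamma(dt)$. \hfill$\Box$

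\medskip
{\em Proof of Theorem~\ref{th-limit}.} Put $\theta_i=\rho_i/x_{(i)}$. By \eqref{eq-rates}, for each edge $(\bk,i)$,
\begin{equation}\label{eq-edge}
h_{\bk}-h_{\bk-\be_i}=\log\frac{k_ix_{\bk}}{x_{\bk-\be_i}}=\log\theta_i-\log\frac{v_{\bk i}}{w_{\bk i}} .
\end{equation}
Collecting terms by edge, and using $h_{\bZero}=0$, we get
\begin{equation}\label{eq-dissipation}
\begin{split}
\sum_{\bk\in\ck}(u_{\bk}-d_{\bk})h_{\bk}
&=\sum_{(\bk,i)\in\cm}(v_{\bk i}-w_{\bk i})(h_{\bk}-h_{\bk-\be_i})\\
&=-\sum_{(\bk,i)\in\cm}(v_{\bk i}-w_{\bk i})\log\frac{v_{\bk i}}{w_{\bk i}},
\end{split}
\end{equation}
because the terms with $\log\theta_i$ cancel by \eqref{eq-totals}. The left side has mean zero by Lemma~\ref{lem-crossing}. Each term in the last sum is non-negative, and vanishes only if $v_{\bk i}=w_{\bk i}$. So, almost surely, $v_{\bk i}=w_{\bk i}$ on every edge. By \eqref{eq-edge} this says that $k_ix_{\bk}=\theta_ix_{\bk-\be_i}$. Together with $x_{\bZero}=a$, it gives \eqref{eq-product}.

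Thus $\bx$ has product form almost surely, and so $\bx=\bx^{*,a}$. In particular, $\bx^{*,a}$ has product form. Since $\{\bx^r\}$ is tight and has no other limit, $\bx^r\Rightarrow\bx^{*,a}$. \hfill$\Box$

\section{Phase-type service times}
\label{sec-ph}

Remark 3 of \cite{SZ} argues that Theorem~\ref{th-limit} should depend on the service times only through their means. We confirm this for phase-type distributions. The cancellation in the proof is the one familiar from complex-balanced reaction networks \cite{HJ}.

\begin{thm}\label{th-ph}
Theorem~\ref{th-limit} holds if the service times of each type $i$ are positive and have a phase-type distribution with mean $1/\mu_i$.
\end{thm}

{\em Proof.} Let the types have disjoint phase sets $J_i$. A type-$i$ customer starts in phase $j\in J_i$ with probability $p_j$. It passes from $j$ to $l\in J_i\cup\{0\}$, $l\ne j$, at rate $q_{jl}$, where $0$ stands for being outside the system. Discard any phase that is never visited. Let $\sigma_j>0$ be $\lambda_i$ times the mean time that a customer spends in phase $j$, so that $\sum_{j\in J_i}\sigma_j=\rho_i$. The stationary number of customers in phase $j$ is Poisson with mean $\sigma_jr$. For each type $i$, put $\phi_{0j}=\lambda_ip_j$ and $\phi_{jl}=\sigma_jq_{jl}$ for $j\in J_i$, with $\phi_{00}=\phi_{jj}=0$. Entries into each phase match exits from it, so
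\begin{equation}\label{eq-circ}
\sum_l\phi_{jl}=\sum_l\phi_{lj},\qquad j\in J_i\cup\{0\}.
\end{equation}

Refine each configuration to a vector $\bm=\{m_j\}$ that counts customers by phase. Let $\{x_{\bm}\}$ be a subsequential limit in distribution of the scaled stationary states. Then $\sum_{\bm}m_jx_{\bm}=\sigma_j$. Define $x_{\bZero}$, $x_{(i)}$, $c_{\bm}$ and $h_{\bm}$ as before. For type $i$, let $\bm$ range over the configurations with room for a type-$i$ customer, including $\bZero$. On this set define the probability vectors
$$
\psi_0(\bm)=\frac{x_{\bm}}{x_{(i)}},\qquad\psi_j(\bm)=\frac{(m_j+1)x_{\bm+\be_j}}{\sigma_j},\quad j\in J_i .
$$
With $\be_0=\bZero$, the limiting flow of servers from $\bm+\be_j$ to $\bm+\be_l$ is $\phi_{jl}\psi_j(\bm)$.

The proof of Lemma~\ref{lem-crossing} applies to the refined configurations. Indeed, each jump moves one server, the scaled total jump rate is bounded in $L^2$, and the flow out of $\bm\neq\bZero$ is at most $Cx_{\bm}$. The induction for positivity now runs along transitions with $\phi_{jl}>0$, and these lead from $\bZero$ to every refined configuration. Summing the conclusion of the lemma over configurations gives
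$$
\E\sum_i\ \sum_{j,l\in J_i\cup\{0\}}\phi_{jl}\sum_{\bm}\psi_j(\bm)\,(h_{\bm+\be_l}-h_{\bm+\be_j})=0 .
$$
With $\sigma_0=x_{(i)}$, we have $h_{\bm+\be_j}=\log(\sigma_j\psi_j(\bm))+\log(c_{\bm}/a)$. So the innermost sum equals $\log\sigma_l-\log\sigma_j-D(\psi_j\|\psi_l)$, where $D$ is relative entropy. The terms with $\log\sigma$ cancel by \eqref{eq-circ}. Hence, almost surely, $\psi_j=\psi_l$ whenever $\phi_{jl}>0$, and therefore $\psi_j=\psi_0$ for all $j\in J_i$. This gives
$$
x_{\bm}=\frac{a}{c_{\bm}}\prod_i\prod_{j\in J_i}\Big(\frac{\sigma_j}{x_{(i)}}\Big)^{m_j}.
$$
Sum over the $\bm$ that refine a given $\bk$. By the multinomial theorem, the resulting point of $\cx$ satisfies \eqref{eq-product} with $\theta_i=\rho_i/x_{(i)}$, so it equals $\bx^{*,a}$. \hfill$\Box$

\section{Discussion and further work}
\label{sec-discussion}

The rule $X_{\bZero}=\lceil aZ\rceil$ entered the proof only through the convergence $X^r_{\bZero}/r\to a$ in probability. Theorem~\ref{th-limit} therefore holds for any function $X_{\bZero}$ of the state with this property. Because the argument is stationary, it says nothing about the approach to equilibrium, which the fluid analysis of \cite{SZ} does describe.

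We needed $a>0$ to bound the outflow by $Cx_{\bk}$ and to start the induction in Lemma~\ref{lem-crossing}. The argument therefore does not reach the conjectures of \cite{SZ} on algorithms that offer only $o(r)$ empty servers; see \cite{SZ-sub} for progress on these. It would also be of interest to extend Theorem~\ref{th-ph} to arbitrary service time distributions.

\end{document}
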